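\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,epigraph}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rt}{\mathcal R}
\newcommand{\Qt}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title[Quasi-analyticity and small divisors]{Quasi-analytic meandromorphic functions and small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D60; Secondary 31A05, 37E10, 37J40}

\begin{document}
\begin{abstract}
Meandromorphic functions are exponentially convergent sums of functions holomorphic outside small discs. Garay and van Straten proved that they are determined by their Taylor series when the poles lie on rays which are far enough apart. We give a criterion which is valid for any position of the poles, and which is necessary and sufficient up to an arbitrarily small dilation of the discs. It yields the exact threshold for poles on rays. We then consider the series of small divisor theory, whose poles are dense on a line and which lie beyond this threshold. We find the exact arithmetic condition under which they are quasi-analytic. It holds at every Brjuno number. In particular, the solutions of the local conjugacy problem for analytic circle maps belong to a quasi-analytic algebra, contrary to what Herman expected.
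\end{abstract}
\maketitle
\setlength{\epigraphwidth}{0.8\textwidth}
\epigraph{\em The (solution of the) linearized equation does not seem to belong to any quasianalytic class.}{M.R. Herman \cite[p.~82]{He}, as quoted in \cite{MS1}.}

\section*{Introduction}

Borel introduced monogenic functions in order to continue sums of rational functions through their natural boundaries \cite{Bo}. He hoped to preserve quasi-analyticity, that is, the fact that the Taylor series at a point determines the function. His sufficient conditions, and their refinement by Winkler \cite{Wi}, require extremely small discs around the poles. They are not met in perturbation theory.

Garay and van Straten allowed discs of polynomial size and singularities of infinite order, and constrained the position of the poles instead. Their terminology is recalled in \S\ref{SS::perf}. Their main result is the:

\begin{theorem*}[{\cite[\S5.1]{GS}}]
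Let $r$ be a sufficiently small $\alpha$-Diophantine $\lambda$-radius function, $0<\alpha<2$, and let $z_0\in\Rt_{\lambda r}$. Suppose that the poles near $z_0$ lie on finitely many rays issued from $z_0$, and that all the sectors between the rays are wider than $\alpha\pi+2\arcsin(1/\lambda)$. Then a meandromorphic sum is determined near $z_0$ by its Taylor series.
\end{theorem*}

We first remove the hypothesis on the poles. To any system of discs we attach an envelope $\Phi$ of subharmonic functions. Flat sums vanish where $\Phi$ is infinite. Where $\Phi$ is finite there are flat sums which do not vanish, as soon as the discs are slightly dilated (Theorem~\ref{T::criterion}). For poles on rays, it follows that the above theorem remains true in the case of equality and fails below it (Theorem~\ref{T::rays}).

This leaves out the series for which monogenic functions were brought into dynamics by Arnold \cite{Ar}. Their poles are the rational numbers. Seen from an irrational point they lie on two opposite rays, so the threshold requires $\alpha<1$, whereas Dirichlet's theorem forces $\alpha\ge2$. Herman asked whether these series are determined by their Taylor expansion at a Diophantine point, and expected that they are not (\cite[III.16]{He}; see also \cite[\S1.7]{GS}).

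Marmi and Sauzin showed that, at quadratic irrationals, no classical quasi-analytic Carleman class contains the solutions of the linear problem. They obtained positive results for the linear problem at points of constant type, in particular for series whose poles are the roots of unity of a \emph{half}-circle \cite[\S4.4]{MS1}. For non-linear problems, it is known that the solutions are determined by their values on a set of positive length, or by their Taylor series at a \emph{non-real} frequency \cite{MS2,CMS}. Their asymptotic expansions at real frequencies are studied in \cite{Ri,CM}.

We show that these series are in fact quasi-analytic. The reason is that their $n$-th term has a pole of order only $O(n/q)$ at the point $p/q$. Series with this property form an algebra $\Qt_x$ at the irrational point $x$. Our main result (Theorem~\ref{T::main}) states that
\begin{quote}
\em $\Qt_x$ is quasi-analytic if and only if $x$ satisfies an explicit condition {\rm(Q)} on its continued fraction. Every Brjuno number satisfies {\rm(Q)}.
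\end{quote}
The algebra contains the series with exponentially small residues at \emph{all} the roots of unity (Corollary~\ref{C::BWD}). At Brjuno points it also contains the solutions of the non-linear conjugacy problem (Theorem~\ref{T::circle}). It is not defined by bounds on derivatives, so there is no conflict with the negative result of \cite{MS1}. We treat only one frequency, and we do not know whether the bound $O(n/q)$ is the weakest possible.

Several ideas come from elsewhere. The envelope $\Phi$ is a subharmonic version of Mergelyan's majorant in weighted polynomial approximation, and our flat sums come from the duality used in that theory \cite[Ch.~VI]{Ko}. That $\log|F|$ is almost subharmonic wherever $|F|$ dominates the defect of holomorphy is the principle behind Volberg's theorem \cite[Ch.~VII]{Ko}; see also \cite{Bor}. Multiplying by a polynomial which kills the first poles is a classical device for series of simple fractions (for uniqueness theorems on these, see \cite{Si}). Reciprocals of entire functions are the standard source of flat examples \cite{BS}.

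\subsection*{Content of the paper}
The first section compares two sums of rational functions.\\
In the second section, we introduce barriers and prove the general criterion.\\
The third section is devoted to poles on rays.\\
In section four, we define the algebra $\Qt_x$ and prove the main theorem.\\
In the fifth section, we apply it to the quantum logarithm and to circle maps.

\section{Two sums of rational functions}
This section is only meant as a guide; the proofs do not depend on it.

\subsection{Poles on both sides}
Put $u=1/z$. For $\alpha>1$, the function $\prod_{n\ge1}(1-u^2/n^{2\alpha})^{-1}$ is flat at $z=0$, and its residues at $z=\pm n^{-\alpha}$ are exponentially small in $n$ \cite[\S1.6]{GS}. One may move these poles to nearby rational numbers \cite[\S1.7]{GS}. But the residues are then small with respect to the \emph{rank} of the pole, which is much less than its denominator.

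\subsection{Rational poles}
Consider now $F(z)=\sum c_{p/q}/(z-p/q)$ with $|c_{p/q}|\le e^{-q}$, and put $u=1/(z-x)$ with $x$ irrational. The poles with $q\ge\e|u|$ have residues at most $e^{-\e|u|}$, which is the classical decay for a determinate moment problem. The other poles satisfy $|qx-p|<\e$. Those with $|u|\le t$ are lattice points in a region of area about $\e^2t$, so they can be killed by an entire function of exponential type about $\e^2$. For small $\e$, the loss $e^{\e^2|u|}$ is negligible against the gain $e^{-\e|u|}$. Section~\ref{S::rational} turns this heuristic into a proof.

\section{Perforations and barriers}

\subsection{Meandromorphic sums}\label{SS::perf}
We use the language of \cite{GS}. A set of poles is a discrete subset of $\mathbb N\times\C$, and the pole $(n,\omega)$ is said to lie on the $n$-th sheet. A bounded positive function $r$ on this set is an \emph{$\alpha$-Diophantine $\lambda$-radius function} ($\alpha>0$, $\lambda>1$) if $r\ge cn^{-\alpha}$ on the $n$-th sheet, for some $c>0$, and if the closed discs of radius $\lambda r$ around the poles of any one sheet are disjoint. We write $K_n\subset\C$ for the union of the open discs of radius $r$ around the poles of the $n$-th sheet. The \emph{residual set} $\Rt_r$ is the complement of $\bigcup K_n$.

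If $z_0\in\Rt_{\lambda r}$, then $\dist(z_0,K_n)\ge(\lambda-1)cn^{-\alpha}$. More generally, we call \emph{perforation} at $z_0$ any sequence of open sets $K_n$ with
\begin{equation}\label{E::far}
\dist(z_0,K_n)\ge e^{-o(n)}.
\end{equation}

\begin{definition}
Let $\Delta$ be an open disc centred at $z_0$. A sequence $f=(f_n)_{n\ge1}$ is \emph{meandromorphic} on $\overline\Delta$ if $f_n$ is holomorphic near $\overline\Delta\setminus K_n$ and $|f_n|\le A\rho^n$ on this set, for some $A>0$ and $0<\rho<1$.
\end{definition}

The condition imposed in \cite{GS} on the number of poles is automatic for Diophantine radius functions, since a sheet has $O(n^{2\alpha})$ poles in a bounded set.

The sum $S(f)=\sum f_n$ is continuous on the residual set in $\overline\Delta$ and holomorphic in its interior. By \eqref{E::far} and the Cauchy inequalities, the Taylor series of the $f_n$ at $z_0$ can be summed coefficient by coefficient, and so can their Taylor remainders. The resulting series $\widehat f$ is therefore the asymptotic expansion of $S(f)$ at $z_0$. We call $f$ \emph{flat} if $\widehat f=0$. A class of sums is \emph{quasi-analytic} at $z_0$ if its flat elements vanish on the residual set near $z_0$. In this section and the next we take $z_0=0$.

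\subsection{The criterion}
\begin{definition}
A \emph{barrier} on $\Delta$ is a function $U$, subharmonic near $\overline\Delta\setminus\{0\}$, such that
\begin{enumerate}
\item $U\le0$ on $\partial\Delta$;
\item $U\le n$ on $\overline K_n\cap\overline\Delta$ for every $n$;
\item $U(z)\le M(1+\log^+(1/|z|))$ on $\overline\Delta\setminus\{0\}$ for some $M>0$.
\end{enumerate}
We denote by $\Phi_\Delta$ the supremum of all barriers.
\end{definition}

\begin{theorem}\label{T::criterion}
Let $r$ be a Diophantine $\lambda$-radius function with $0\in\Rt_{\lambda r}$.
\begin{enumerate}[(a)]
\item If $f$ is meandromorphic on $\overline\Delta$ and flat, then $S(f)$ vanishes at every point of $\Rt_r\cap\Delta$ at which $\Phi_\Delta=+\infty$.
\item Let $1<\mu<\lambda$, and let $Z$ be a countable subset of $\Rt_{\mu r}\cap\Delta\setminus\{0\}$ on which $\Phi_\Delta$ is finite. Then there is a flat sequence, meandromorphic for $\mu r$ on every smaller disc, whose sum vanishes at no point of $Z$.
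\end{enumerate}
\end{theorem}

The dilation in (b) cannot be omitted; see the example in \S\ref{SS::tangent}.

\subsection{A maximum principle}
Part (a) follows from the next proposition. The uniformity of its constants will be essential in Section~\ref{S::rational}.

\begin{proposition}\label{P::max}
For $0<\rho<1$ there are $C,\kappa>0$, depending only on $\rho$, with the following property. For any perforation, any flat meandromorphic $f$ on $\overline\Delta$ with constants $A,\rho$, and any barrier $U$, we have
\[|S(f)|\le CA\,e^{-\kappa U}\quad\text{on }\ \overline\Delta\setminus\Bigl(\{0\}\cup\bigcup K_n\Bigr).\]
\end{proposition}

\begin{proof}
Put $\kappa=\min(1,\frac13\log\frac1\rho)$ and $\e_j=\kappa/(2j^3)$, so that $\sum\e_j\le\kappa$ and $\sum(j+1)\e_j\le2\kappa$. After multiplying $f$ by $c(\rho)/A$, we may assume that
\begin{equation}\label{E::norm}
|f_j|\le\tfrac14\e_je^{-2\kappa(j+3)}\qquad(j\ge1).
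\end{equation}
Let $F_n=f_1+\dots+f_n$ and $X_n=\overline\Delta\setminus(K_1\cup\dots\cup K_n)$, and set $U(0)=+\infty$. We define
\[L_n(t)=\kappa t+\sum_{j\le n}\e_j(t-j-1),\qquad w_n=\log|F_n|+L_n\bigl(\min(U,n+3)\bigr).\]
The function $L_n$ is affine and increasing, with $L_n(n+3)\le2\kappa(n+3)$. The function $w_n$ is upper semicontinuous on the compact set $X_n$. We claim that $w_n\le0$ for all $n$. Since $L_n(t)\ge\kappa t-2\kappa$ for $t\ge0$, the proposition then follows by letting $n\to\infty$; where $U<0$ there is nothing to prove.

Suppose that $w_n(z)>0$. Then $|F_n(z)|>e^{-2\kappa(n+3)}$, so $n\ge2$ by \eqref{E::norm}. Moreover:
\begin{itemize}
\item If $U(z)\le n$, then $w_{n-1}(z)>w_n(z)$. Indeed $L_{n-1}(U(z))-L_n(U(z))\ge\e_n$, while $|F_{n-1}(z)|\ge(1-\e_n/4)|F_n(z)|$.
\item If $U(z)\ge n+3$, then $z\in X_{n+1}$ and $w_{n+1}(z)>w_n(z)$. Indeed $L_{n+1}(n+3)-L_n(n+3)=\e_{n+1}$, while $|F_{n+1}(z)|\ge(1-\e_{n+1}/4)|F_n(z)|$.
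\end{itemize}

We now use flatness. For $n>M$, the inequality $U(z)>n$ implies $|z|<e^{1-n/M}$. The function $F_n$ is holomorphic and bounded by $1$ on a disc of radius $e^{-o(n)}$ around $0$. Each of its Taylor coefficients is the opposite of that of $\sum_{j>n}f_j$, hence is at most $e^{-3\kappa n+o(n)}$. Taylor's formula at a fixed order $m\ge3\kappa M$ gives $|F_n(z)|\le e^{-3\kappa n+o(n)}$, uniformly on $\{U>n\}$. So there is an $N$ such that $w_n<0$ on $\{U>n\}$ for all $n>N$.

Assume that $W=\sup_n\sup_{X_n}w_n$ is positive. By repeated use of the first item, every positive value $w_n(z)$ is bounded by some $w_{n'}(z)$ with $U(z)>n'$, and then $n'\le N$. So $W$ is attained. Among the pairs $(n,z)$ with $n\le N$ which attain it, choose one with $|z|$ maximal. The two items show that $n<U(z)<n+3$. Hence $z$ is different from $0$ and lies neither on $\partial\Delta$ nor in $\overline K_1\cup\dots\cup\overline K_n$. Near $z$ we have $U<n+3$, so $w_n=\log|F_n|+L_n(U)$ is subharmonic there. Having a local maximum, it is constant near $z$. This contradicts the maximality of $|z|$.
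\end{proof}

\subsection{Proof of Theorem~\ref{T::criterion}}
It remains to prove (b). Put $\Gamma_0=\partial\Delta$ and $\Gamma_n=\overline K_n\cap\overline\Delta$. Let $\mathcal B$ be the Banach space of sequences $(\nu_n)_{n\ge0}$ of complex measures on the $\Gamma_n$ such that
\[\sum_ne^n\|\nu_n\|<\infty,\qquad\sum_n\int\zeta^{-k-1}\,d\nu_n(\zeta)=0\quad(k\ge0).\]
To such a sequence we attach the functions $f_n(z)=\int d\nu_n(\zeta)/(\zeta-z)$, and we absorb $f_0$ into $f_1$. Outside the discs of radius $\mu r$ of the $n$-th sheet, the distance to $\Gamma_n$ is at least $(\mu-1)cn^{-\alpha}$. So $f$ is meandromorphic for $\mu r$ on every smaller disc, and it is flat. For $z_1\in Z$, the value $S(f)(z_1)$ is a continuous linear form on $\mathcal B$. By Baire's theorem, it is enough to show that each of these forms is non-zero.

For a polynomial $P$, put $\|P\|=\sup_n\sup_{\Gamma_n}e^{-n}|P(1/\zeta)|$. The inner supremum tends to $0$ as $n\to\infty$, by \eqref{E::far}. If $\|P\|\le1$, then $\log|P(1/z)|$ is a barrier. Hence $|P(1/z_1)|\le e^{\Phi_\Delta(z_1)}\|P\|$ for all $P$. The theorems of Hahn--Banach and Riesz give measures $\mu_n$ on $\Gamma_n$ with $\sum e^n\|\mu_n\|<\infty$ and
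\[P(1/z_1)=\sum_n\int P(1/\zeta)\,d\mu_n(\zeta).\]
Put $\nu_n=(\zeta-z_1)\mu_n$. The choice $P(w)=w^k-z_1w^{k+1}$ shows that $(\nu_n)\in\mathcal B$, and the choice $P=1$ shows that $S(f)(z_1)=1$.\qed

\section{Poles on rays}

\subsection{The exact threshold}
\begin{theorem}\label{T::rays}
Fix $\alpha>0$, $\lambda>1$ and a finite non-empty set of rays issued from $0$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item every sector between the rays has width at least $\alpha\pi+2\arcsin(1/\lambda)$;
\item for every $\alpha$-Diophantine $\lambda$-radius function with $0\in\Rt_{\lambda r}$ whose poles near $0$ lie on these rays, meandromorphic sums are quasi-analytic at $0$.
\end{enumerate}
\end{theorem}

\subsection{The half-plane lemma}
We use the gluing theorem \cite[Theorem~2.4.5]{Ra}. Let $W$ be subharmonic on $\Omega$ and $V$ subharmonic on an open subset $\Omega'$, with $\limsup V\le W$ at the points of $\Omega\cap\partial\Omega'$. Then the function equal to $\max(V,W)$ on $\Omega'$ and to $W$ elsewhere is subharmonic.

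Put $\ell_T(t)=T\log(1+t/T)$. We have $\ell_T(t)\le t$, and $\ell_T(|u|)$ is subharmonic on $\C$.

\begin{lemma}\label{L::half}
There is an absolute constant $C_0$ with the following property. Let $R>0$, and let $B_a$ be countably many discs with real centres $u_a$ and radii $\delta_a|u_a|$, where $\sum\delta_a^2\le1/4$. For each $T=2^J$, $J\ge0$, there is a subharmonic function $U_T$ on $\C$ such that
\begin{enumerate}
\item $U_T(u)\ge C_0\ell_T(|u|)$, with equality for $\Im u\le0$, for $|u|\le R$ and on each $\overline B_a$;
\item $U_T(u)=O(\log|u|)$ as $u\to\infty$;
\item $U_T(iy)\to+\infty$ as $T\to\infty$, for every $y\ge2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the upper half-plane, consider the harmonic function
\[V(u)=\sum_{j=0}^J2^j\log|1-iu/2^j|.\]
For real $t$ we have $V(t)=\sum_{j\le J}2^{j-1}\log(1+t^2/4^j)$. This is $O(|t|)$. For $|t|\ge T$ it is also at most $T\log(1+t^2/T^2)+O(T)$. Hence $V(t)\le C_0\ell_T(|t|)$. Each term of $V$ has gradient of length at most $1$, so
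\[V(u)\le C_0\ell_T(|u|)+(J+1)\Im u.\]
For a disc $B$ with real centre $b$ and radius $\varrho$, the function $h_B(u)=\Im u\cdot\min(1,\varrho^2/|u-b|^2)$ is a minimum of two positive harmonic functions. It equals $\Im u$ on $\overline B$. Let $h$ be the sum of the $h_B$ over the discs $B_a$ and the disc $|u|<R$. For $y\ge2R$,
\[h(iy)\le y\Bigl(\frac{R^2}{y^2}+\sum\delta_a^2\Bigr)\le\frac y2.\]
In particular $h$ is superharmonic. We obtain $U_T$ by gluing $V-(J+1)h$ to $C_0\ell_T(|u|)$. Properties (1) and (2) are clear. Finally $V(iy)\ge(J+1)y-y^2$, so $U_T(iy)\ge(J+1)y/2-y^2$.
\end{proof}

\subsection{Wide sectors}\label{SS::tangent}
\begin{proposition}\label{P::sector}
Suppose that $\dist(0,K_n)\ge cn^{-\alpha}$ and that, near $0$, the sets $K_n$ avoid an open sector $\Sigma$ of width $\alpha\pi<2\pi$. Then every flat meandromorphic sum vanishes on $\Sigma$ near $0$.
\end{proposition}

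\begin{proof}
Let $\Delta$ have a small radius $s$, and let $\phi$ be the direction of the bisector of $\Sigma$. The function $u=i(e^{-i\phi}z)^{-1/\alpha}$ maps $\Sigma$ onto the upper half-plane. Apply Lemma~\ref{L::half} with $R=s^{-1/\alpha}$ and no discs $B_a$. The function equal to $U_T(u(z))$ on $\Sigma$ and to $C_0\ell_T(|z|^{-1/\alpha})$ elsewhere is subharmonic on $\C\setminus\{0\}$, by gluing. It is at most $C_0c^{-1/\alpha}n$ on $\overline K_n\cap\overline\Delta$ and at most $C_0R$ on $\partial\Delta$. An increasing affine transformation, independent of $T$, therefore turns it into a barrier. By Proposition~\ref{P::max}, flat sums vanish on the bisector near $0$, hence on $\Sigma\cap\Delta$.
\end{proof}

\noindent{\bf Example.} (Tangent discs) Around each point $j^{-1/4}$, place three mutually tangent discs of radius $cj^{-3/2}$, on the sheets $3j$, $3j+1$, $3j+2$, with $c$ small. By Proposition~\ref{P::sector} with $\alpha=3/2$, a flat sum vanishes outside the triples near $0$. It is holomorphic near the points of tangency, so it also vanishes in the curvilinear triangles enclosed by the triples. Yet $\Phi_\Delta\le3j+2$ in the $j$-th triangle, by the maximum principle. So Theorem~\ref{T::criterion}(b) is false for $\mu=1$.
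\medskip

The next remark will carry the vanishing from a sector to the points between the discs.

\begin{lemma}\label{L::vertical}
Let $X$ be the complement of a union of open discs with real centres and bounded radii. If $z\in X$ and $\Im z\ge0$, then $z+iy$ is interior to $X$ for every $y>0$.
\end{lemma}

\begin{proof}
If $a$ is real and $|z-a|\ge\varrho$, then $|z+iy-a|\ge\sqrt{\varrho^2+y^2}$. This exceeds $\varrho$ by an amount which is bounded below for bounded $\varrho$.
\end{proof}

\subsection{Proof of Theorem~\ref{T::rays}}
Put $\gamma=\arcsin(1/\lambda)$.

(i)$\implies$(ii). We have $r\le|\omega|/\lambda$ at a pole $\omega$. So, near $0$, the discs lie in the cones of half-angle $\gamma$ around the rays. The sectors between these cones have width at least $\alpha\pi$, and a flat sum vanishes on them by Proposition~\ref{P::sector}. Let $z$ be a point of the residual set, close to $0$, which lies in a cone. Move away from the ray perpendicularly until one of the sectors is reached. By Lemma~\ref{L::vertical} this segment lies, except possibly for $z$, in the interior of the residual set. Analytic continuation and continuity give $S(f)(z)=0$.

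(ii)$\implies$(i). Suppose that some sector has width $\Theta<\alpha\pi+2\gamma$, and let $\phi$ be the direction of its bisector. Choose
\[\max\Bigl(0,\frac{\Theta-\alpha\pi}2\Bigr)<\gamma_1<\gamma_2<\gamma_3<\min\Bigl(\gamma,\frac\Theta2\Bigr).\]
On the $n$-th sheet we place a single pole $\omega_n$, with $|\omega_n|=bn^{-\alpha}$ and $b$ as small as we like. It lies on one edge of the sector for even $n$ and on the other for odd $n$. Put $r(\omega_n)=|\omega_n|\sin\gamma_2$ and $\mu=\sin\gamma_3/\sin\gamma_2$. Then $\mu r$ satisfies the hypotheses of (ii), and the bisector lies in $\Rt_{\mu r}$.

Let $\Sigma'$ be the sector with the same bisector and width $\Theta-2\gamma_1<\alpha\pi$. Let $z$ be a point of its edges, close to $0$. Since $|\omega_{n+1}/\omega_n|\to1$, we can find a pole $\omega_n$ on the adjacent ray whose modulus is so close to $|z|/\cos\gamma_1$ that $z\in K_n$. Then $n\le C|z|^{-1/\alpha}$. Hence, if $\Delta$ is small, there is a constant $C'$ such that every barrier satisfies
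\[U(z)\le C'\Re\,(e^{-i\phi}z)^{-1/\alpha}\]
on the boundary of $\Sigma'\cap\Delta$ minus the origin. At the origin the right-hand side grows faster than any logarithm, so the inequality holds inside as well. Thus $\Phi_\Delta$ is finite on the bisector. Theorem~\ref{T::criterion}(b), applied to a sequence of points of the bisector tending to $0$, gives a non-zero flat germ for $\mu r$.\qed

\section{A quasi-analytic algebra}\label{S::rational}

\subsection{Resonant sums}
We fix an irrational number $x$ with convergents $p_k/q_k$. Rational numbers $a=p/q$ are written in lowest terms. We put
\[\beta_k=\frac{\log q_{k+1}}{q_k}\quad(k\ge1),\qquad d(N)=\min_{q\le N}\Bigl|x-\frac pq\Bigr|.\]
We need the following classical facts \cite{Kh}. The $q_k$ grow at least geometrically, and
\begin{gather}
\frac1{2q_kq_{k+1}}<\Bigl|x-\frac{p_k}{q_k}\Bigr|<\frac1{q_kq_{k+1}},\notag\\
d(N)>\frac1{2Nq_{k+1}}\quad\text{if } q_k\le N<q_{k+1}.\label{E::cf}
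\end{gather}
By Legendre's theorem, $|x-p/q|\ge1/(2q^2)$ if $p/q$ is not a convergent.

A \emph{thin system} is a family of discs $D(a,\delta_a|a-x|)$, indexed by the rational numbers with $|a-x|\le1$, such that $0<\delta_a\le1/2$ and $\sum\delta_a<\infty$. We denote by $X$ the complement of their union. The \emph{standard} system is given by $\delta_{p/q}=1/(2q^3)$.

\medskip\noindent{\bf Example.} (Arnold's discs) Suppose that $|x-p/q|\ge c'q^{-\tau}$ for all $p/q$, and let $\alpha>\tau\ge2$. Fractions with $q\le N$ are $N^{-2}$-separated, so the sum of $1/|x-a|$ over those within distance $1$ of $x$ is $O(N^\tau+N^2\log N)$. A dyadic summation shows that the discs $D(p/q,cq^{-\alpha})$ form a thin system for small $c$.

\begin{definition}
A sequence $f=(f_n)_{n\ge1}$ of meromorphic functions on a disc centred at $x$ is \emph{resonant} if there are a thin system and constants $K\ge1$, $A>0$, $0<\rho<1$ such that
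\begin{enumerate}[\rm(R1)]
\item the poles of $f_n$ are rational, and the order at $p/q$ is at most $Kn/q$;
\item $|f_n|\le A\rho^n$ at the points of $X$ in this disc.
\end{enumerate}
We denote by $\Qt_x$ the space of germs at $x$ of the sums $S(f)$. Two germs are identified if they agree outside a thin system.
\end{definition}

The Cauchy product of two resonant sequences is resonant, so $\Qt_x$ is an algebra. It contains the holomorphic germs. We shall see in \S\ref{SS::inv} that its elements have a Taylor series at $x$ when $\beta_k\to0$.

\begin{definition}
The number $x$ satisfies \emph{condition {\rm(Q)}} if, for every $C>0$, every sequence of integers $(m_k)_{k\ge1}$ with
\begin{equation}\label{E::Q}
0\le m_k\le C\beta_k\,(1+m_1+\dots+m_{k-1})
\end{equation}
has only finitely many non-zero terms.
\end{definition}

Condition (Q) implies $\beta_k\to0$. Put $\sigma_k=1+m_1+\dots+m_{k-1}$. Then \eqref{E::Q} gives
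\begin{equation}\label{E::sigma}
\sigma_k\le\prod_{j<k}(1+C\beta_j).
\end{equation}
So (Q) holds for \emph{Brjuno numbers}, which are defined by $\sum\beta_k<\infty$, and in particular for all Diophantine numbers. It also holds if $k\beta_k\to0$. It fails if $\liminf k\beta_k>0$, as the sequence $m_k=1$ shows.

\begin{theorem}\label{T::main}
Assume that $\beta_k\to0$. The Taylor map
\[\Qt_x\longrightarrow\C[[z-x]]\]
is injective if and only if $x$ satisfies {\rm(Q)}. More precisely, under {\rm(Q)} the sum of a flat resonant sequence vanishes on $X$ near $x$.
\end{theorem}

Applying the theorem to the difference between a sum and a holomorphic germ, we get the:

\begin{corollary}
Assume {\rm(Q)}. If the Taylor series of a resonant sum converges, then it converges to this sum on $X$ near $x$.
\end{corollary}

\subsection{Good circles}\label{SS::inv}
We use the coordinate $u=1/(z-x)$. We write $u_a=1/(a-x)$ for rational $a$, and also $u_k=u_{p_k/q_k}$ and $R_k=|u_k|$. The sequence $R_k$ increases, and $q_{k+1}<R_k<2q_{k+1}^2$.

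Let $f$ be resonant. We take $R\ge2$ so large that the closed disc $\overline\Delta=\{|u|\ge R\}$ lies in the domain of $f$, and that the discs of the thin system which meet it satisfy $\sum\delta_a\le1/20$. In the coordinate $u$, these discs are contained in the discs $B_a=D(u_a,2\delta_a|u_a|)$. Put $Y=\overline\Delta\setminus\bigcup B_a$.

We call $t\ge R$ \emph{good} if the circle $|u|=t$ lies in $Y$. The other radii have logarithmic measure at most $5\sum\delta_a<\log2$. So every interval $[t,2t]$ with $t\ge R$ contains a good radius.

By (R1), the function $f_n$ has no pole for $|u|>1/d(Kn)$. If $\beta_k\to0$, then $d(Kn)\ge e^{-o(n)}$ by \eqref{E::cf}. The maximum principle outside a good circle shows that $|f_n|\le A\rho^n$ on a disc of radius $e^{-o(n)}$ around $z=x$. So $f$ is meandromorphic in the sense of \S\ref{SS::perf}, and $\widehat f$ is defined.

\subsection{The polynomial lemma}
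\begin{lemma}\label{L::poly}
Assume {\rm(Q)}, and let $K\ge1$ and $\eta>0$. If $R$ is large enough and $\e>0$ is small enough, then for every $T\ge1$ there are a polynomial $E$ and a continuous, strictly increasing function $\Lambda$ on $[0,\infty)$ such that
\begin{enumerate}
\item $\e\ell_T(t)\le\Lambda(t)\le5\e t$, and $\Lambda(t)/t^2$ is non-increasing;
\item $|E(u)|\le e^{\eta\Lambda(|u|)}$ for all $u$, and $|E(iy)|\ge1$ for real $y$;
\item if $a=p/q$ and $|u_a|\ge R$, then $E$ vanishes at $u_a$ to order at least $\lfloor K\Lambda(|u_a|)/q\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
All rational numbers below satisfy $|u_a|\ge R$. To a family $m=(m_a)$ of non-negative integers we attach
\[\Lambda_m(t)=\e\ell_T(t)+\frac1\eta\sum_am_a\log\Bigl(1+\frac{t^2}{u_a^2}\Bigr),\qquad m'_{a}=\Bigl\lfloor\frac{K\Lambda_m(|u_a|)}q\Bigr\rfloor.\]
We shall find a fixed point of the map $m\mapsto m'$ with finite support and with $\Lambda_m(t)\le5\e t$. Then $\Lambda=\Lambda_m$ and $E=\prod(1-u^2/u_a^2)^{m_a}$ have the required properties.

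\emph{An upper solution.} Put $\Psi(t)=\min(t,T^{2/3}t^{1/3})$, so that $\ell_T\le3\Psi$. Put also $\chi(y)=\log(1+y^2)/\min(y,y^{1/3})$. Since $\Psi(ys)\ge\min(y,y^{1/3})\Psi(s)$, we have
\begin{equation}\label{E::chi}
\Psi(s)\log(1+t^2/s^2)\le\chi(t/s)\,\Psi(t)\qquad(s,t>0).
\end{equation}
There is an absolute constant $C_1\ge1$ such that $\sum_{j\in\Z}\chi(y/2^j)\le C_1$ for all $y>0$. We choose $R>1/|x-p_0/q_0|$ and $\e$ so that
\begin{equation}\label{E::choice}
\sum_{R_k\ge R}\frac1{q_k}\le\frac\eta{5KC_1},\qquad 800K^2C_1\e\le\eta.
\end{equation}
Let $m^*_a=\lfloor5\e K\Psi(|u_a|)/q\rfloor$. We claim that $\Lambda_{m^*}\le5\e\Psi$. The first term of $\Lambda_{m^*}$ is at most $3\e\Psi$. By \eqref{E::chi} and \eqref{E::choice}, the convergents contribute at most $\e\Psi$.

Consider next the non-convergents with $2^j\le|u_a|<2^{j+1}$. Those with $q\le N$ are $N^{-2}$-separated in an interval of length $2^{1-j}$, so there are at most $1+2^{1-j}N^2$ of them. If there is at least one, Legendre's theorem gives $1\le2^{1-j}N^2$. Their number is thus always at most $2^{2-j}N^2$. If we order them by denominator, the $i$-th one has $q\ge(2^{j-2}i)^{1/2}$, and therefore
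\[\sum_{q\le N}\frac1q\le2^{3-j}N.\]
Take $N=10\e K\Psi(2^j)$. Then $m_a^*\le N/q$, and $m_a^*=0$ for $q>N$. So these fractions satisfy
\[\sum m_a^*\le2^{3-j}N^2\le800\e^2K^2\Psi(2^j).\]
Summing over $j$ and using \eqref{E::chi} and \eqref{E::choice}, we find that the non-convergents contribute at most $\e\Psi$. This proves the claim.

The increasing map $m\mapsto m'$ therefore preserves the complete lattice $\{0\le m\le m^*\}$. By the Knaster--Tarski theorem it has a fixed point $m$. Put $\Lambda=\Lambda_m$.

\emph{Finiteness.} A non-convergent with $m_a\ge1$ satisfies
\[(|u_a|/2)^{1/2}\le q\le5\e KT^{2/3}|u_a|^{1/3},\]
so there are only finitely many of them. Write $m_k$ for the multiplicity of $p_k/q_k$, with $m_k=0$ if $R_k<R$. For $j\ge k$ and $R_k\ge R$, the monotonicity of $\Lambda(t)/t^2$ gives
\[m_j\log\Bigl(1+\frac{R_k^2}{R_j^2}\Bigr)\le\frac{K\Lambda(R_j)}{q_j}\,\frac{R_k^2}{R_j^2}\le\frac{K\Lambda(R_k)}{q_j}.\]
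By \eqref{E::choice}, the convergents of index $j\ge k$ account for at most one fifth of $\Lambda(R_k)$. The remaining terms add up to $O\bigl((1+m_1+\dots+m_{k-1})\log q_{k+1}\bigr)$, with a constant that may depend on $T$ but not on $k$. Since $m_k\le K\Lambda(R_k)/q_k$, the sequence $(m_k)$ satisfies \eqref{E::Q}. By (Q) it has finite support.
\end{proof}

\subsection{Proof of Theorem~\ref{T::main}: sufficiency}
Let $f$ be resonant and flat. Define $\eta$ by $e^{64\eta}=\rho^{-1/2}$. Choose $R$ and $\e$ as in \S\ref{SS::inv} and Lemma~\ref{L::poly}. Let $T$ be a power of $2$, and let $E,\Lambda$ be given by the lemma. The idea is that the sequence $(Ef_n)$ is, after a correction, meandromorphic for a perforation which lies much further from $x$. Put
\[t_n=\max\Bigl\{R,\ \min\Bigl(\Lambda^{-1}(n),\frac2{d(Kn)}\Bigr)\Bigr\}.\]
Then $t_n\le e^{o(n)}$ and $\Lambda(t_n)\le n+5\e R$.

Let $u_a$ be a pole of $f_n$ with $|u_a|\ge t_n$. As $|u_a|\le1/d(Kn)$, we must have $\Lambda(|u_a|)\ge n$. By (R1) and property (3) of the lemma, this pole is cancelled by $E$. So $Ef_n$ is holomorphic for $t_n\le|u|<\infty$. Let $P_n$ be the polynomial part of its Laurent expansion at $u=\infty$, and put $g_n=Ef_n-P_n$.

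On $Y\cap\{|u|\le8t_n\}$, properties (1) and (2) give
\[|Ef_n|\le A\rho^ne^{64\eta\Lambda(t_n)}\le A'\rho^{n/2},\]
where $A'$ \emph{does not depend on $T$}. Cauchy's formula on a good circle with radius in $[4t_n,8t_n]$ gives $|P_n|\le2A'\rho^{n/2}$ for $|u|\le2t_n$. Choose a good radius $\tau_n\in[t_n,2t_n]$ and put
\[K_n'=\{|u|<\tau_n\}\cap\bigcup B_a.\]
The function $g_n$ is holomorphic near $\overline\Delta\setminus K_n'$, and there $|g_n|\le3A'\rho^{n/2}$; for $|u|\ge\tau_n$ this is the maximum principle. Thus $g=(g_n)$ is meandromorphic for the perforation $(K'_n)$.

Each Laurent coefficient of $Ef_n$ at infinity is a finite linear combination, independent of $n$, of Taylor coefficients of $f_n$. Its sum over $n$ is therefore zero. Hence $\sum P_n=0$, the sequence $g$ is flat, and $S(g)=E\,S(f)$ on $Y\setminus\{\infty\}$.

Now let $U_T$ be given by Lemma~\ref{L::half} for the discs $B_a$, and put
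\[U=\frac\e{4C_0}\,U_T-5\e R.\]
The closure of $K_n'$ lies in $\R\cup\bigcup\overline B_a$ and in $\{|u|\le2t_n\}$. On it we have
\[U=\tfrac14\e\ell_T(|u|)-5\e R\le\tfrac14\Lambda(2t_n)-5\e R\le n.\]
Moreover $U\le0$ for $|u|=R$. So $U$ is a barrier. For $y\ge2R$ the point $u=iy$ lies in $Y$, and Proposition~\ref{P::max} gives, at this point,
\[|S(f)|\le|E\,S(f)|\le3CA'e^{-\kappa U(iy)}.\]
The constants do not depend on $T$. Letting $T\to\infty$, we get $S(f)=0$ at $u=iy$. The barrier $U(\bar u)$ gives the same at $u=-iy$.

The discs of the thin system lie in the cones of half-angle $\pi/6$ around the real axis with vertex $x$. By analytic continuation, $S(f)$ vanishes near $x$ in the two sectors between these cones. By Lemma~\ref{L::vertical}, it vanishes on $X$ near $x$.\qed

\subsection{Proof of Theorem~\ref{T::main}: necessity}
Let $(m_k)$ satisfy \eqref{E::Q} and have infinitely many non-zero terms. We call $k$ \emph{active} if $m_k\ge1$. Since $\beta_k\to0$, inequality \eqref{E::sigma} gives $\sigma_k=e^{o(k)}=q_k^{o(1)}$. So large active indices satisfy
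\begin{equation}\label{E::lac}
m_k\le q_k,\qquad\log R_k>\log q_{k+1}\ge\frac{m_kq_k}{C\sigma_k}\ge\sqrt{q_k}.
\end{equation}
In particular, the product $B(u)=\prod_k(1-u/u_k)^{m_k}$ is an entire function. We show that $1/B$ is a flat element of $\Qt_x$.

Let $k$ be large and active, and let $R_k/2\le|u|\le2R_k$. For $j<k$ we have $R_j<2q_k^2$, so $|1-u/u_j|\ge R_k^{1/2}$ by \eqref{E::lac}. For active $j>k$ we have $m_j|u|/R_j\le4q_j^3e^{-\sqrt{q_j}}$, so the product of these factors has modulus at least $1/2$. As $\sigma_k\to\infty$, we obtain
\begin{equation}\label{E::B}
|B(u)|\ge\tfrac12R_k^{\sigma_k/3}\,|1-u/u_k|^{m_k}.
\end{equation}
Let $\Pi_k$ be the polar part of $1/B$ at $u_k$. By \eqref{E::B}, on the circles $|u|=2R_k$ the function $1/B$ decreases faster than any power of $R_k$. The residue theorem gives
\[\frac1B=\sum_k\Pi_k,\qquad\sum_k\operatorname{Res}_{u_k}\frac{u^l}{B(u)}=0\quad(l\ge0).\]
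The residue in the second sum is the coefficient of $(z-x)^{l+1}$ in the Taylor series of $\Pi_k$. So $\sum\Pi_k$ is flat.

On the circle $|u-u_k|=R_k/q_k$, inequalities \eqref{E::lac} and \eqref{E::B} give, for large active $k$,
\[|1/B|\le2q_k^{m_k}e^{-m_kq_k/(3C)}\le e^{-m_kq_k/(4C)}.\]
By Cauchy's formula, $\Pi_k$ obeys the same bound for $|u-u_k|\ge2R_k/q_k$, and hence outside the disc $D(a,4|a-x|/q_k)$, where $a=p_k/q_k$. We enlarge the standard thin system so as to include these discs.

Put $f_n=\Pi_k$ for $n=m_kq_k$, with $k$ large and active, and $f_n=0$ for the other $n\ge2$. These indices are distinct, since $m_kq_k\le q_k^2<q_{k+1}$. Let $f_1$ be the sum of the finitely many remaining $\Pi_k$, which is holomorphic near $x$. Then $f$ is resonant with $K=1$, it is flat, and $S(f)=1/B$ is not zero.\qed

\medskip
If $\liminf k\beta_k>0$ we may take $m_k=1$. Quasi-analyticity then fails already for simple poles.

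\section{Small divisors}
In this section $X$ denotes the part of the disc $|z-x|\le1/2$ outside the standard thin system. For $z\in X$ and $q\le N$ we have $|z-p/q|\ge d(N)/(2N^3)$. We shall also use the elementary bound $|e^{2\pi iy}-1|\ge c\min(1,\dist(y,\Z))$, valid for all $y\in\C$.

\subsection{The quantum logarithm}
Let $n(\omega)$ denote the order of a root of unity $\omega$.

\begin{corollary}\label{C::BWD}
Let $x$ satisfy {\rm(Q)}, and consider a series over all the roots of unity
\[F(\zeta)=\sum_\omega\frac{c_\omega}{\zeta-\omega},\qquad|c_\omega|\le A\rho^{n(\omega)},\quad\rho<1.\]
If the Taylor series of $F$ at $e^{2\pi ix}$ is zero, then all the $c_\omega$ are zero.
\end{corollary}

\begin{proof}
Put $\zeta=e^{2\pi iz}$ and let $f_n$ be the sum of the terms with $n(\omega)=n$. Its poles are simple and have denominator $n$, and $|f_n|\le Cn^4\rho^n/d(n)$ on $X$. So $f$ is resonant. By Theorem~\ref{T::main}, $F$ vanishes on an open subset of the unit disc, hence on the whole disc. Finally $c_\omega=\lim_{t\to1^-}(t\omega-\omega)F(t\omega)$, by dominated convergence.
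\end{proof}

The solution $\sum_{n\ge1}g_nw^n/(\zeta^n-1)$ of the cohomological equation is a series of this kind, for each $w$ in the disc of convergence of $\sum g_nw^n$. The quantum logarithm is the case $g_n=1$.

\subsection{Circle maps}
Let $g$ be $1$-periodic with zero mean. Following \cite{Ar,He}, we look for a number $b$ and a $1$-periodic function $v$ with zero mean such that
\begin{equation}\label{E::conj}
v(\theta+z)-v(\theta)+b=g(\theta+v(\theta)).
\end{equation}
This says that $\theta+v(\theta)$ conjugates the rotation by $z$ to the map $\theta+z-b+g(\theta)$.

\begin{theorem}\label{T::circle}
Let $x$ be a Brjuno number and $\sigma>0$. There is an $\e>0$ with the following property. If $g$ is holomorphic and bounded by $\e$ in the strip $|\Im\theta|<\sigma$, then \eqref{E::conj} has a solution $b(z)$, $v(z,\theta)$ for $z\in X$ such that $b$, and $v(\cdot,\theta)$ for each real $\theta$, belong to the quasi-analytic algebra $\Qt_x$.
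\end{theorem}

The algebra does not depend on $g$. For instance, if two perturbations give the same Taylor series for the scalar function $b$ at the single point $x$, then they give the same function $b$ on $X$ near $x$.

The existence of solutions is known \cite{He,Ri}; what we need in addition is the order of the poles. Both follow from one formula, which is the classical Newton step of KAM theory. The estimates that we draw from it are of the type introduced by Siegel and Brjuno \cite{Br}.

\subsection{The doubling formula}
Write $g=\sum_{k\ne0}g_ke^{2\pi ik\theta}$ and replace it in \eqref{E::conj} by $g_t=\sum g_kt^{|k|}e^{2\pi ik\theta}$. We work in the ring of formal series $\sum t^na_n(\theta)$, where $a_n$ is a trigonometric polynomial of degree at most $n$. We write $a^+(\theta)=a(\theta+z)$, and $\langle a\rangle$ for the mean in $\theta$. Solving order by order, we get a unique solution $v=\sum_{n\ge1}t^nv_n$, $b=\sum_{n\ge1}t^nb_n$. The Fourier coefficients of $v_n$, and $b_n$, are meromorphic in $z$, with poles at fractions of denominator at most $n$.

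Let $V,B$ be the parts of $v,b$ of order less than $N$ in $t$, and put
\[H=1+V',\qquad e=V^+-V+B-g_t(\theta+V).\]
Then $-e$ is the part of order at least $N$ of $g_t(\theta+V)$. Write $v=V+Hw$ and $b=B+\gamma$, so that $w$ and $\gamma$ are $O(t^N)$. We have $e'=H^+-H-g_t'(\theta+V)H$, and $e'w=O(t^{2N})$. So, modulo $t^{2N}$, the equation becomes
\[H^+(w^+-w)=-(e+\gamma).\]
Together with $\langle Hw\rangle=0$ and $\langle H\rangle=1$, this gives, modulo $t^{2N}$,
\begin{equation}\label{E::double}
\begin{gathered}
\gamma=-\frac{\langle e/H^+\rangle}{\langle1/H^+\rangle},\qquad w_0=-\mathcal L\Bigl(\frac{e+\gamma}{H^+}\Bigr),\\
v-V=H\,(w_0-\langle Hw_0\rangle).
\end{gathered}
\end{equation}
Here $\mathcal L$ divides the $k$-th Fourier coefficient by $e^{2\pi ikz}-1$, for $k\ne0$, and takes values of zero mean.

\subsection{Proof of Theorem~\ref{T::circle}}
\emph{The order of the poles.} Fix $p/q$. Let $j_n$ be the largest order of a pole at $p/q$ among $b_n$ and the Fourier coefficients of $v_n$. Then $j_n=0$ for $n<q$. We use \eqref{E::double} with $N=\lfloor n/2\rfloor+1$. It expresses $v_n$ and $b_n$ through products of coefficients of the $v_{n_i}$, with $n_i\le n/2$ and $\sum n_i\le n$, and at most one further small divisor. Hence
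\[j_n\le1+\max\Bigl\{\sum j_{n_i}:\ n_i\le n/2,\ \sum n_i\le n\Bigr\}.\]
We deduce by induction that $j_n\le2n/q-1$ for $n\ge q$. Indeed, $1+\sum j_{n_i}$ equals $1$ if no $n_i$ is at least $q$. It is at most $n/q$ if exactly one is, and at most $2n/q-1$ if two or more are. So (R1) holds with $K=2$.

\emph{The estimates.} Put
\[\Gamma_N=1+\sup_{z\in X}\ \max_{0<|k|\le N}|e^{2\pi ikz}-1|^{-1}\le CN^3/d(N).\]
By \eqref{E::cf} and the Brjuno condition, $\sum_i2^{-i}\log\Gamma_{2^{i+1}}<\infty$. Define $\tau_0=e^{\pi\sigma}$ and
\[\tau_{i+1}=\tau_i\quad(i<i_0),\qquad\tau_{i+1}=\tau_i\,(4^i\Gamma_{2^{i+1}})^{-1/2^i}\quad(i\ge i_0),\]
where $i_0$ is so large that $\tau_\infty=\lim\tau_i>1$.

Fix $z\in X$. For $a=\sum a_{n,k}t^ne^{2\pi ik\theta}$, put $\|a\|_i=\sum|a_{n,k}|\tau_i^n$. These norms are submultiplicative and non-increasing in $i$. We prove by induction on $i$ that, for $N=2^i$,
\begin{equation}\label{E::ind}
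\|V'\|_i,\ \|(V^+)'\|_i,\ \|B\|_i\ \le\ \tfrac14\min(\sigma,1).
\end{equation}
For $i=0$ these series are zero. Assume \eqref{E::ind}. Then $\|V\|_i\le\sigma/4$, and $|g_k|\le\e e^{-2\pi\sigma|k|}$, so
\[\|g_t(\theta+V)\|_i\le\e\sum_{k\ne0}e^{-\pi\sigma|k|/2}=:\e G.\]
It follows that $\|e\|_{i+1}\le\e G(\tau_{i+1}/\tau_i)^N$. The norms of $H$, $H^+$, $1/H^+$ and $1/\langle1/H^+\rangle$ are at most $2$.

Modulo $t^{2N}$, only frequencies $|k|<2N$ occur. So the operators $\mathcal L$ and $a\mapsto(\mathcal La)^+$ have norm at most $\Gamma_{2N}$, and differentiation has norm at most $4\pi N$. By \eqref{E::double}, the passage from $i$ to $i+1$ increases each of the three norms in \eqref{E::ind} by at most
\[C\e G\,N\,\Gamma_{2N}(\tau_{i+1}/\tau_i)^N,\]
with an absolute constant $C$. For $i\ge i_0$ this equals $C\e G\,2^{-i}$. The sum of all the increments is therefore at most $\e$ times a constant which depends only on $x$ and $\sigma$. For small $\e$, the induction closes.

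Consequently $|b_n(z)|$ and $|v_n(z,\theta)|$ are at most $\tau_\infty^{-n}$, for $z\in X$ and real $\theta$. This is (R2). The series $b$, $v$ and $v^+$ converge absolutely at $t=1$, where they solve \eqref{E::conj}. As Brjuno numbers satisfy (Q), the algebra $\Qt_x$ is quasi-analytic by Theorem~\ref{T::main}.\qed

\begin{thebibliography}{99}
\bibitem{Ar} V.I. Arnold, \emph{Small denominators I. Mapping the circle onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 21--86.
\bibitem{Bo} \'E. Borel, \emph{Le\c cons sur les fonctions monog\`enes uniformes d'une variable complexe}, Gauthier-Villars, 1917.
\bibitem{Bor} A.A. Borichev, \emph{Analytic quasi-analyticity and asymptotically holomorphic functions}, Algebra i Analiz \textbf{4} (1992), no.~2.
\bibitem{BS} A. Borichev and M. Sodin, \emph{The Hamburger moment problem and weighted polynomial approximation on discrete subsets of the real line}, J. Anal. Math. \textbf{76} (1998), 219--264.
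\bibitem{Br} A.D. Brjuno, \emph{Analytical form of differential equations}, Trans. Moscow Math. Soc. \textbf{25} (1971), 131--288.
\bibitem{CM} C. Carminati and S. Marmi, \emph{Linearization of germs: regular dependence on the multiplier}, arXiv:0801.2844.
\bibitem{CMS} C. Carminati, S. Marmi and D. Sauzin, \emph{There is only one KAM curve}, Nonlinearity \textbf{27} (2014); arXiv:1104.2979.
\bibitem{GS} M. Garay and D. van Straten, \emph{A new class of Borel monogenic functions}, arXiv:2410.04583.
\bibitem{He} M.R. Herman, \emph{Simple proofs of local conjugacy theorems for diffeomorphisms of the circle with almost every rotation number}, Bol. Soc. Brasil. Mat. \textbf{16} (1985), 45--83.
\bibitem{Kh} A.Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.
\bibitem{Ko} P. Koosis, \emph{The logarithmic integral I}, Cambridge University Press, 1988.
\bibitem{MS1} S. Marmi and D. Sauzin, \emph{Quasianalytic monogenic solutions of a cohomological equation}, Mem. Amer. Math. Soc. \textbf{164} (2003), no.~780.
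\bibitem{MS2} S. Marmi and D. Sauzin, \emph{A quasianalyticity property for monogenic solutions of small divisor problems}, Bull. Braz. Math. Soc. \textbf{42} (2011), 45--74.
\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem{Ri} E. Risler, \emph{Lin\'earisation des perturbations holomorphes des rotations et applications}, M\'em. Soc. Math. France \textbf{77} (1999).
\bibitem{Si} R.V. Sibilev, \emph{A uniqueness theorem for Wolff--Denjoy series}, St. Petersburg Math. J. \textbf{7} (1996), 145--168.
\bibitem{Wi} J. Winkler, \emph{A uniqueness theorem for monogenic functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{18} (1993), 105--116.
\end{thebibliography}
\end{document}
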